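\documentclass{article}
\usepackage{latexsym,amsmath}
\begin{document}
\title{A Short Proof that Factoring Tropical and Boolean Polynomials
in One Variable is NP-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent 2020 Mathematics Subject Classification: Primary: 16Y60;
Secondary: 68Q17, 11B13

\noindent Key words and phrases: tropical polynomial, Boolean polynomial,
Minkowski sum, set splitting, NP-completeness

\begin{abstract}
We give a short proof of the theorem of Kim and Roush that reducibility of
tropical polynomials in one variable is NP-complete. It covers both of their
cases: coefficients $0,1,2,3$, with $0$ only at the two ends and the middle,
and Boolean coefficients. Both follow directly from one explicit encoding of
set splitting, in which three sets of integers are kept apart by their residues
modulo $7$. We need no generic choice of exponents, no normal form for the
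factors, and no second variable.
\end{abstract}

\section{Introduction}

In the tropical semiring, whose elements are the real numbers and $\infty$,
the sum of two elements is their minimum and the product is their ordinary sum.
The elements $0$ and $\infty$ form a copy of the Boolean algebra of order $2$.
A tropical polynomial in one variable is easily factored as a function.
K.~H. Kim and F.~W. Roush \cite{KR} found that for formal polynomials, where
every coefficient has to be matched, the problem is NP-complete. Their
Theorem 7 states this for what they call the equal slope, equal degree concave
case with coefficients $0,1,2,3$, and their Theorem 9 states it for Boolean
polynomials. The result has since been used in a proposal for digital
signatures \cite{CGS} and in work on $(\min,+)$ convolution \cite{Zhou}.
We know of no later proof of it.

The argument in \cite{KR} locates the factors by Newton polygons and brings
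their coefficients into a normal form. It then chooses a doubly indexed family
of exponents greedily, so that certain pairwise sums coincide and all the others
are distinct. Each occurrence of a variable in a formula receives its own pair
of exponents, and further constraints tie the occurrences together. The Boolean
case is derived by way of polynomials in two variables. That last step needs
amendment as printed: it closes the set of exponents downward in both variables,
and the constant coefficient $0$ then produces a full rectangle whatever the
other coefficients are.

The closest later work is that of A. Abboud, N. Fischer, R. Safier and
N. Wallheimer \cite{AFSW}, on the different problem of deciding whether a set
has the form $A+A$. They prove it NP-complete using Sidon sets, a positioning
lemma and a masking lemma.

Here we prove both factorization theorems of \cite{KR} without requiring
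individual sums to be distinct. We start from set splitting, and write down the
ground set as an arithmetic progression together with its negative. A single
forbidden sum, $0$, then keeps every element from belonging to both factors.
We also write down two copies of the family of sets, one forced into each
factor, and each copy tests that the other factor meets every set of the family.
This is Lemma 3. The tropical and the Boolean polynomial are each obtained from
it by one formula. Their degrees are at most quadratic in the size of the
instance, where \cite{KR} uses an eighth power.

Several ideas are borrowed. From \cite{KR} come the use of the coefficients in
degrees $k$ and $n+k$ to make a sum required, forbidden or optional, and the
representation of a clause by a required sum. Conditions of the form
$X\subseteq A+A\subseteq Y$ occur in \cite{AFSW}. So do clause elements
obtained by subtracting the position of a literal from a target, a distant point
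which makes a sumset rigid, and intervals which absorb unwanted sums. What is new
is the encoding in Lemma 3 and the direct passage from it to Boolean
polynomials.

\section{Tropical products and sums of sets}

For sets of integers we write $A+B=\{a+b : a\in A,\ b\in B\}$ and
$n+A=\{n\}+A$. All intervals are intervals of integers.

A tropical polynomial of degree $d$ is a formal expression
$$f=c_0\oplus (c_1+x)\oplus\ldots\oplus (c_d+dx)$$
with $c_d$ finite. We disregard monomial factors, and so take $c_0$ finite too.
If $g,h$ have coefficients $a_i,b_j$, then $f=g\otimes h$ means that
$$c_k=\min_{i+j=k}(a_i+b_j)\quad\mbox{for all }k.$$
We call $f$ reducible if this holds for some $g,h$ of positive degree. As an
input, $f$ is the list of all its $d+1$ coefficients, each rational or $\infty$.
The factors may have arbitrary real or infinite coefficients.

\medskip
Proposition 1. Reducibility of tropical polynomials is in NP.

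\medskip
Proof. Guess the sets of degrees in which $g$ and $h$ have finite coefficients,
and check that their sum is the corresponding set for $f$. For each finite
$c_k$ guess a pair $i,j$ attaining the minimum. What remains is the system
$a_i+b_j\ge c_{i+j}$ in the finite coefficients, with equality at the guessed
pairs. Linear programming decides its solvability in polynomial time
\cite{Kh}. $\Box$

\medskip
Proposition 2. Let $f$ have degree $d$, nonnegative coefficients, and
$c_0=c_d=0$. Let $f=g\otimes h$, where $g,h$ have degrees $r,s$. After moving a
constant from one factor to the other, all $a_i,b_j$ are nonnegative and
$a_0=a_r=b_0=b_s=0$.

\medskip
Proof. Since $\min a_i+\min b_j=\min c_k=0$, we can make both minima on the
left $0$. Now use $a_0+b_0=c_0$ and $a_r+b_s=c_d$. $\Box$

\section{NP-completeness for finite coefficients}

Definition. In the set splitting problem we are given nonempty subsets
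$E_1,\ldots,E_m$ of a finite set $V$, where $m\ge1$. We ask for a partition of
$V$ into two parts, each of which meets every $E_j$.

\medskip
This problem is NP-complete \cite{Lov}, \cite[problem SP4]{GJ}. The standard
reduction from satisfiability is as follows. Let $V$ consist of the literals and
an extra element $*$. Take as subsets the pairs of complementary literals, and
the clauses with $*$ adjoined. A partition is a solution exactly when the part
not containing $*$ is the set of true literals of a satisfying assignment.

\medskip
Lemma 3. From an instance of set splitting with $v$ elements and $m$ subsets
we can construct in polynomial time sets
$$U\subseteq[2N,3N),\qquad X\subseteq Y\subseteq[4N,6N),
\qquad\mbox{where } N=28vm,$$
such that the instance is solvable if and only if there are sets $A,B$ with
\begin{equation}\label{sum}
A\cup B=U,\qquad X\subseteq A+B\subseteq Y.
\end{equation}

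Proof. We leave the location of the sets to the end. Name the elements so that
$V=\{7,14,\ldots,7v\}$, and let $t_j=21vj$. With $j$ ranging from $1$ to $m$,
put
$$K=V\cup(-V),\quad P=\{t_j+1-e : e\in E_j\},\quad
Q=\{t_j+3-e : e\in E_j\},$$
and
\begin{align*}
U&=K\cup P\cup Q,\\
X&=\{t_j+1,\ t_j+3 : 1\le j\le m\}\cup(P+Q),\\
Y&=(U+U)\setminus\bigl(\{0\}\cup(P+P)\cup(Q+Q)\bigr).
\end{align*}
Modulo $7$ the sets $K,P,Q$ lie in the classes $0,1,3$, so that
$$K+K,\quad K+P,\quad P+P,\quad K+Q,\quad P+Q,\quad Q+Q$$
lie in the distinct classes $0,1,2,3,4,6$. Thus a sum of two elements of $U$
determines which of $K,P,Q$ its summands come from. Also $X\subseteq Y$, since
$t_j+1\in K+P$ and $t_j+3\in K+Q$.

Let the partition $V_1,V_2$ solve the instance, and take
$$A=V_1\cup(-V_1)\cup Q,\qquad B=V_2\cup(-V_2)\cup P.$$
Then $A\cup B=U$. By the residues, $A+B$ misses $P+P$ and $Q+Q$. It misses $0$
because $e$ and $-e$ are always on the same side. It contains $P+Q$. It contains
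$t_j+1=e+(t_j+1-e)$ for $e\in E_j\cap V_1$, and likewise $t_j+3$, using
$e\in E_j\cap V_2$. So (\ref{sum}) holds.

Conversely suppose (\ref{sum}) holds. No $e\in V$ is in both $A$ and $B$,
because $-e$ is in one of them and $0\notin A+B$. Hence $A\cap V$ and $B\cap V$
partition $V$. The set $P$ does not meet both $A$ and $B$, because $A+B$ misses
$P+P$, and the same is true of $Q$. But $A+B$ contains $P+Q$, so one of $A,B$
meets $Q$ and the other meets $P$. By symmetry we may therefore assume that $A$
misses $P$ and $B$ misses $Q$.

Now write $t_j+1=a+b$ with $a\in A$, $b\in B$. One summand is in $K$ and the
other in $P$, so $a\in K$ and $b=t_l+1-e$ for some $l$ and some $e\in E_l$. Then
$$|t_j-t_l|=|a-e|\le 14v,$$
which forces $l=j$ and $a=e$. Thus $A$ meets $E_j$. The same argument with
$t_j+3$ and $Q$ shows that $B$ meets $E_j$. So the instance is solvable.

Finally $U\subseteq[-7v,21vm)$. Translating $U$ by $2N+7v$, and $X,Y$ by twice
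this amount, puts the sets in the stated intervals and does not affect the
solvability of (\ref{sum}). $\Box$

\medskip
From now on $N,U,X,Y$ are as in the statement of Lemma 3, and $D=Y\setminus X$
is the set of optional sums. Note that (\ref{sum}) implies $(A+B)\cup D=Y$.

\medskip
Theorem 4 (Kim and Roush). Reducibility is NP-complete for tropical polynomials
of degree $2n$ in which $c_0=c_n=c_{2n}=0$ and every other coefficient is $1$,
$2$ or $3$.

\medskip
Proof. Let $n=6N$, and for $0\le k\le 2n$ put
$$c_k=\begin{cases}
0&\mbox{if } k\in\{0,n,2n\},\\
1&\mbox{if } k\in U\cup(n+U),\\
2&\mbox{if } k\in Y\cup(n+D),\\
3&\mbox{otherwise.}
\end{cases}$$
By Proposition 1 and Lemma 3 it is enough to show that this polynomial $f$ is
reducible if and only if (\ref{sum}) is solvable.

Given a solution $A,B$, let $g$ have degree $n$, with coefficient $0$ in degrees
$0$ and $n$, $1$ on $A$, $2$ on $D$, and $3$ elsewhere. Define $h$ in the same
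way from $B$. The coefficients of $g\otimes h$ are nonnegative integers, and
they are at most $3$ because $b_0=b_n=0$. The sums $a_i+b_j$ equal to $0$, $1$
and $2$ occur respectively in the sets of degrees
$$\{0,n,2n\},\qquad (A\cup B)+\{0,n\},\qquad (A+B)\cup D\cup(n+D).$$
These are the three sets in the definition of $f$, so $g\otimes h=f$.

Conversely let $f=g\otimes h$, with factors of positive degrees $r,s$ normalized
as in Proposition 2. Then $c_r\le a_r+b_0=0$ and $0<r<2n$, so $r=s=n$.
For $0<k<n$, the equalities $a_n=b_n=0$ and $a_0=b_0=0$ give
$$a_k,b_k\ge c_{n+k}\ge1,\qquad
c_k=\min\Bigl(a_k,\ b_k,\ \min_{0<i<k}(a_i+b_{k-i})\Bigr).$$
Put $A=\{k : a_k=1\}$ and $B=\{k : b_k=1\}$. The inner minimum is at least $2$,
with equality exactly when $k\in A+B$. Hence $c_k=1$ exactly when
$k\in A\cup B$, that is, $A\cup B=U$. Any $k\in A+B$ now lies in $[4N,6N)$ and
has $c_k\le2$, so it is in $Y$. If $k\in X$, then $a_k,b_k\ge c_{n+k}=3$. So the
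value $c_k=2$ comes from the inner minimum, and $k\in A+B$. This proves
(\ref{sum}). $\Box$

\section{NP-completeness for Boolean polynomials}

A Boolean polynomial is determined by its set of exponents, and multiplying
polynomials adds these sets. So the problem is to decide whether a finite set
$C$ of nonnegative integers containing $0$ equals $G+H$, where $G,H$ are sets of
nonnegative integers with positive maxima. Allowing general tropical factors
gives the same problem, since we can pass to the sets of degrees in which their
coefficients are finite.

We imitate the last proof. An interval of exponents takes over the role of the
coefficient $3$, which was to hide all the sums in which we have no interest.

\medskip
Theorem 5 (Kim and Roush). Reducibility of Boolean polynomials, given by their
full lists of coefficients, is NP-complete.

\medskip
Proof. The pair $G,H$ is a certificate, so the problem is in NP. Let $n=40N$
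and put
\begin{align*}
W&=\{0\}\cup U\cup D\cup[6N,12N],\\
L&=\{0\}\cup U\cup Y\cup[6N,24N],\\
C&=L\cup(n+W)\cup\{2n\}.
\end{align*}
We show that $C$ is reducible if and only if (\ref{sum}) is solvable.

The nonzero elements of $W$ are at least $2N$, and those outside $U$ are at
least $4N$. So two of them have a sum below $6N$ only if both are in $U$.
Consequently, if $G_0,H_0\subseteq W$ both contain $0$, and $A=G_0\cap U$,
$B=H_0\cap U$, then
\begin{equation}\label{low}
G_0+H_0\quad\mbox{agrees below $6N$ with}\quad G_0\cup H_0\cup(A+B).
\end{equation}

Given a solution $A,B$ of (\ref{sum}), take $G_0=(W\setminus U)\cup A$ and
$H_0=(W\setminus U)\cup B$, so that $G_0\cup H_0=W$. By (\ref{low}), $G_0+H_0$
agrees with $L$ below $6N$. Its remaining part is $[6N,24N]$, since both
summands lie in $[0,12N]$ and contain $0$ and $[6N,12N]$. Thus $G_0+H_0=L$, and
$$(G_0\cup\{n\})+(H_0\cup\{n\})=L\cup(n+W)\cup\{2n\}=C.$$

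Conversely let $C=G+H$, where $G,H$ have maxima $r\ge s>0$. Both sets contain
$0$, so $r,s\in C$, and $r+s=2n$. As $r<2n$ we have $r\le n+12N$, and hence
$28N\le s\le n$. The only element of $C$ in this range is $n$, so $r=s=n$.
Put $G_0=G\setminus\{n\}$ and $H_0=H\setminus\{n\}$. Both $n+G_0$ and $n+H_0$
lie in $C\cap[n,2n)=n+W$, so $G_0,H_0\subseteq W$.

Let $A=G_0\cap U$ and $B=H_0\cap U$. Below $6N$ the set $C$ agrees with
$G_0+H_0$, so (\ref{low}) gives
$$\{0\}\cup U\cup Y=\bigl((G_0\cup H_0)\cap[0,6N)\bigr)\cup(A+B).$$
Since $A+B\subseteq[4N,6N)$, it follows that $A\cup B=U$ and $A+B\subseteq Y$.
Since $X$ is disjoint from $W$, it also follows that $X\subseteq A+B$. This
proves (\ref{sum}). $\Box$

\section{Conclusion}

Both factorization theorems reduce to the one condition (\ref{sum}). An instance
of set splitting with $v$ elements and $m$ subsets gives a tropical polynomial
of degree $336vm$ and a Boolean polynomial of degree $2240vm$. In Theorem 4
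a solvable instance gives factors with coefficients $0,1,2,3$, while an
unsolvable one admits no factors even over the reals. So the theorem holds
equally if the factors are required to have rational, integer or nonnegative
integer coefficients.

The coefficient $3$ cannot be omitted from Theorem 4 unless P${}={}$NP. Suppose
$c_0=c_n=c_{2n}=0$ and all other coefficients are $1$ or $2$. In a normalized
factorization, for $0<k<n$, each of $c_k,c_{n+k}$ equals $1$ exactly when
$\min(a_k,b_k)=1$, so $c_k=c_{n+k}$. Conversely these equalities make
$0\oplus(0+nx)$ a factor.

\medskip
Open problem: For families of $3$-element sets, is there a polynomial time
reduction from set splitting to either factorization problem in which the degree
is linear in $v+m$?

\end{document}
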